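\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}

\begin{document}

\title{\bf Distance-regular graphs with a small eigenspace\\ and the $Q$-polynomial property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bannai and Ito conjectured that every primitive distance-regular graph of large diameter is $Q$-polynomial. We address this conjecture for graphs with a small eigenspace. Let $\Ga$ be a distance-regular graph with diameter $d$, and let $m$ be the multiplicity of its second largest eigenvalue. Fix $\ve>0$. Assume that some sphere of radius $t$ has at least $m^{\ve t}$ vertices, where $t$ is large in terms of $\ve$ alone. This holds, for instance, if $d$ is large and $\Ga$ has at least $m^{\ve d}$ vertices. We show that one of the following occurs:
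\begin{itemize}
\item $\Ga$ has classical parameters;
\item $\Ga$ is a folded cube, a folded Johnson graph or a folded halved cube;
\item the intersection array of $\Ga$ belongs to one of two explicit families.
\end{itemize}
In the first two cases $\Ga$ is $Q$-polynomial. One of these two cases must occur if $\Ga$ has a Delsarte clique in which some outside vertex has two neighbors. Apart from the polygons, the known graphs of large diameter, over all finite fields, satisfy our assumption with a single value of $\ve$. The proof uses an algebra of cosine sequences and heights of algebraic numbers.
\end{abstract}

\section{Introduction}

Three topics meet in this paper: (i) the $Q$-polynomial property; (ii) eigenvalue multiplicities; (iii) Delsarte cliques. We begin with a few words about each. Throughout, $\Ga$ is a distance-regular graph with vertex set $X$, diameter $d\ge 3$, valency $k$ and intersection numbers $a_i,b_i,c_i$. A sphere of radius $i$ has $k_i$ vertices.

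\medskip\noindent
The $Q$-polynomial property goes back to Delsarte \cite{Del}. When it holds, Leonard's theorem \cite{Leo} expresses $b_i$ and $c_i$ in closed form. These formulas are the starting point for a large algebraic theory. For example, Lee \cite{Lee} used them to build a module for a double affine Hecke algebra from a $Q$-polynomial graph of $q$-Racah type with a Delsarte clique; see also \cite{LT}. One would like to know how many graphs such a theory can reach. Bannai and Ito \cite[p.~312]{BI} conjectured that for primitive graphs of large diameter the $Q$-polynomial property is automatic. There are several criteria for the property, such as those in \cite{HHL,JTZ,Pas}, and each of these asks that certain equations hold exactly. Our hypothesis will be a very coarse inequality.

\medskip\noindent
Let $m$ be the multiplicity of the second largest eigenvalue of $\Ga$. A small multiplicity is known to be restrictive. Godsil \cite{God} bounded $d$ and $k$ in terms of $m$ when $m>2$, and Terwilliger \cite{Ter} obtained strong conditions when $m<k$. We always have $|X|\le (m+1)^d$. The known families over finite fields attain this bound up to a constant factor in the exponent. More generally, every known family of unbounded diameter other than the polygons satisfies $k_t\ge m^{t/6}$ for fixed $t$ and large $d$. We will prove a converse to this observation.

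\medskip\noindent
A clique of $\Ga$ has at most $1-k/\theta_{\min}$ vertices, where $\theta_{\min}$ is the least eigenvalue. A clique of this size is called \emph{Delsarte}. Such a clique provides further integer parameters \cite[Section~4]{Lee}. We use them to remove the exceptions from our main theorem in several situations.

\medskip\noindent
Write $[j]_q=(q^j-1)/(q-1)$ and $[j]_1=j$. Recall that $\Ga$ has \emph{classical parameters} $(d,q,\alpha,\beta)$ whenever
\[
c_i=[i]_q\bigl(1+\alpha[i-1]_q\bigr),\qquad b_i=\bigl([d]_q-[i]_q\bigr)\bigl(\beta-\alpha[i]_q\bigr)\qquad(0\le i\le d).
\]
Such a graph is $Q$-polynomial \cite[Corollary~8.4.2]{BCN}. We need two more families of arrays.

\begin{definition}\label{def:exc}
(i) We call $\Ga$ \emph{skew-classical} whenever there are a rational number $q<-1$, scalars $\alpha,\beta$ and an integer $n\ge1$ such that
\[
c_i=[i]_q\bigl(1+\alpha[i-1]_q\bigr),\qquad b_i=\bigl([d]_q-[i]_q\bigr)\bigl(\beta-\alpha q^{2n}[i]_q\bigr)\qquad(0\le i\le d).
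\]
(ii) We say that $\Ga$ has \emph{period two} whenever there are a rational number $Q\ge1$ and an integer $n\ge 0$ such that $(k-b_2)(b_1-b_3)=Q^nc_2(c_3-1)$ and
\begin{align*}
c_{2j}&=c_2[j]_Q, & c_{2j+1}&=1+(c_3-1)[j]_Q,\\
b_{2j}&=k-(k-b_2)[j]_Q, & b_{2j+1}&=b_1-(b_1-b_3)[j]_Q .
\end{align*}
Here the subscripts run from $0$ to $d-1$ if $Q=1$, and from $0$ to $d$ if $Q>1$.
\end{definition}

\noindent
Our results are as follows. For every $\ve>0$ there is a constant $t_0$ with this property. If $k_t\ge m^{\ve t}$ for some $t\ge t_0$, then one of (i)--(iii) holds:
\begin{itemize}
\item[(i)] $\Ga$ has classical parameters;
\item[(ii)] $\Ga$ is a folded cube, a folded Johnson graph or a folded halved cube;
\item[(iii)] $\Ga$ is skew-classical or has period two.
\end{itemize}
Moreover, $\Ga$ is $Q$-polynomial under any one of these further conditions:
\begin{itemize}
\item[(iv)] $a_1\ge c_4^{\,t_0}$;
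\item[(v)] some vertex outside a Delsarte clique has two neighbors in it;
\item[(vi)] $a_1>0$, $c_2\ge3$, and every edge lies in a Delsarte clique.
\end{itemize}
The constant $t_0$ does not depend on the valency, the eigenvalues or the base $q$. The second family in (iii) is needed, since it contains the doubled Grassmann graphs. We do not prove the full conjecture of Bannai and Ito, and we have not computed $t_0$. A counterexample to the conjecture must either fall under (iii) or have $m$ larger than any fixed power of $k_t^{1/t}$.

\medskip\noindent
We now indicate the method and its sources. A rank argument in the manner of Delsarte's bounds \cite{Del} shows that the entrywise powers of one primitive idempotent involve few other idempotents. This gives a commutative algebra of linear growth that is stable under a second order difference operator. We recover the shift from this algebra, much as the grid is recovered in Bochner-type characterizations of the Askey--Wilson polynomials \cite{GH,VZ}. It follows that $b_i$ and $c_i$ are rational functions of $q^i$ or of $i$. Integrality then removes their poles. That step is a uniform and elementary relative of results on quotients of linear recurrences \cite{CZ}. It uses the integrality of the numbers $p^{i+j}_{ij}$, a familiar tool for restricting classical parameters; compare \cite{KGLY}.

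\medskip\noindent
The paper has two parts. Part~I treats the algebra of cosine sequences. Sections~2 and~3 contain the rank argument and the arithmetic. In Sections~4 and~5 we pass to a limit and identify the algebra. Part~II treats the intersection numbers. Section~6 gives their general properties, and Sections~7 and~8 determine them. The main result is Theorem~\ref{main} in Section~9. Some examples are collected in an Appendix.

\bigskip\bigskip
\noindent{\Large\bf Part I: The Algebra of Cosine Sequences}

\section{Preliminaries: distance-regular graphs}

Our references for this section are \cite{BCN,DKT}. We have $1=c_1\le c_2\le\cdots\le c_d$ and $k=b_0\ge b_1\ge\cdots\ge b_{d-1}>0$. Since $p^{i+j}_{ij}$ is an integer,
\begin{equation}\label{div}
c_1c_2\cdots c_j\ \text{ divides }\ c_{i+1}c_{i+2}\cdots c_{i+j}\qquad(i+j\le d).
\end{equation}
Let $A_0,\dots,A_d$ be the distance matrices, and let $k=\theta_0>\theta_1>\cdots>\theta_d$ be the eigenvalues. For a sequence $f=(f_0,\dots,f_d)$ define $Lf$ by
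\[
(Lf)_i=b_i(f_{i+1}-f_i)+c_i(f_{i-1}-f_i),
\]
where $c_0=b_d=0$. The \emph{cosine sequence} $u$ of an eigenvalue $\theta$ is defined by $u_0=1$ and $Lu=(\theta-k)u$. The entry $u_i$ is a polynomial in $\theta$ of degree $i$, and no two consecutive entries vanish. The matrix $\sum_i u_iA_i$ is a positive multiple of the primitive idempotent for $\theta$. Sequences are multiplied entrywise. By the Krein conditions, a product of cosine sequences is a nonnegative linear combination of cosine sequences.

Let $x$ denote the cosine sequence of $\theta_1$.

\begin{lemma}\label{mono}
We have $x_0>x_1>\cdots>x_d$ and $m\ge2$.
\end{lemma}
\begin{proof}
The sequence $x$ has exactly one sign change \cite[Corollary~4.1.2]{BCN}. Also $x_d\neq 0$ and $\sum_j k_jx_j=0$. So $\sum_{j\le i}k_jx_j>0$ for $i<d$. Now use $k_ib_i(x_{i+1}-x_i)=(\theta_1-k)\sum_{j\le i}k_jx_j$. If $m=1$, then every $x_i$ is $\pm1$, which is impossible.
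\end{proof}

\begin{definition}
For $j\ge1$, let $R_j$ be the span of the cosine sequences that occur in $(1+x)^j$.
\end{definition}

\noindent
By the Krein conditions we have
\[
1,x\in R_1,\qquad R_j\subseteq R_{j+1},\qquad R_jR_l\subseteq R_{j+l},\qquad LR_j\subseteq R_j .
\]

\begin{lemma}\label{rank}
If $\dim R_j>2r$, then $k_r\le(m+1)^j$. In particular $k\le(m+1)^2$.
\end{lemma}
\begin{proof}
The matrix $\sum_i(1+x_i)^jA_i$ is the $j$th entrywise power of a matrix of rank $m+1$. So it has rank at most $(m+1)^j$. The same bound therefore holds for $\sum_if_iA_i$ whenever $f\in R_j$. The restrictions to $\{0,\dots,2r\}$ of any $2r+1$ cosine sequences are linearly independent, by Vandermonde. So we may choose $f\in R_j$ with $f_0=1$ and $f_1=\cdots=f_{2r}=0$. The principal submatrix of $\sum_i f_iA_i$ on a sphere of radius $r$ is then an identity matrix. For the last assertion, note that $1,x,x^2$ are linearly independent.
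\end{proof}

\begin{corollary}\label{growth}
Assume $k_t\ge m^{\ve t}$. Then $k_r\ge m^{\ve r}$ for $r\le t$. Moreover $\dim R_j\le 4j/\ve+2$ whenever $2j/\ve+1\le t$.
\end{corollary}
\begin{proof}
The ratios $k_{i+1}/k_i=b_i/c_{i+1}$ are nonincreasing, so $k_r\ge k_t^{r/t}$. For $r=\lfloor 2j/\ve\rfloor+1$ we get $k_r>m^{2j}\ge(m+1)^j$. Apply Lemma~\ref{rank}.
\end{proof}

\section{Preliminaries: integer values of rational functions}

We recall some facts about heights \cite[Chapter~1]{BG}. For a place $v$ of a number field $\mathbb F$, let $|\cdot|_v$ extend a standard absolute value of $\Q$, and put $n_v=[\mathbb F_v:\Q_v]/[\mathbb F:\Q]$. The height of $a\in\mathbb F$ is $h(a)=\sum_vn_v\log^+|a|_v$. We have
\[
h(a^{-1})=h(a),\qquad h(aa')\le h(a)+h(a'),\qquad h(a+a')\le h(a)+h(a')+\log 2 .
\]
Liouville's inequality states that $\bigl|\log|a|_v\bigr|\le[\Q(a):\Q]\,h(a)$ for $a\ne0$. Only finitely many algebraic numbers have bounded degree and bounded height. A nonzero algebraic number of height $0$ is a root of unity.

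Fix a positive integer $e$. In this section implied constants depend only on $e$, and $N$ is sufficiently large in terms of $e$. We consider the following data.
\begin{itemize}
\item Distinct numbers $z_1,\dots,z_N$, where either $z_i=i$ (the \emph{additive} case) or $z_i=q^i$ for some $q\in\C^\times$ (the \emph{multiplicative} case).
\item Integers $1=c_1\le\cdots\le c_N$ that satisfy \eqref{div} for $i+j\le N$.
\item A positive integer $p\le e$ and rational functions $\rho_r\in\C(z)$ for $r\in\Z/p\Z$. These have degree at most $e$, are not all constant, and satisfy $c_i=\rho_i(z_i)$ for $1\le i\le N$.
\end{itemize}

\begin{proposition}\label{arith}
The following hold.
\begin{itemize}
\item[\rm(i)] In the additive case, the $\rho_r$ are polynomials with the same degree and the same leading coefficient. Their coefficients are rational numbers of height $O(1)$.
\item[\rm(ii)] In the multiplicative case, $q$ is algebraic of degree $O(1)$ and $1/h(q)=O(1)$. The $\rho_r$ are Laurent polynomials over $\Q(q)$ whose coefficients have height $O(h(q))$. If some $\rho_r$ has a pole at $\infty$, then all of them have poles of the same order there, and $q$ has a conjugate $q'$ with $\log|q'|\ge h(q)/2$. The same holds at $0$, with $q^{-1}$ in place of $q$.
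\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the field of definition.} Consider the multiplicative case, and choose $r$ with $\rho_r$ nonconstant. Let $\tau$ be an automorphism of $\C$, and put $q'=\tau(q)$. For $i\equiv r\pmod p$ we have $\rho_r(q^i)=\rho_r^\tau(q'^{\,i})$. So a nonzero polynomial of bidegree at most $(e,e)$ vanishes at all the points $(q^i,q'^{\,i})$ with $i\equiv r$ and $i\le N$. By Vandermonde, two of the numbers $(q^aq'^{\,a'})^p$ with $0\le a,a'\le e$ coincide. They have different exponents $a'$, since the $z_i$ are distinct. This leaves $O(1)$ possibilities for $q'$. Hence $q$ is algebraic of degree $O(1)$. Since $N$ is large, $q$ is not a root of unity, and so $1/h(q)=O(1)$.

Put $\eta=h(q)$ in the multiplicative case and $\eta=1$ in the additive case. Each $\rho_r$ is determined by $2e+1$ of its values, so it is defined over $\Q(q)$, respectively $\Q$. Write $\rho_r=P_r/\Omega_r$ in lowest terms with $\Omega_r$ monic. Call a finite pole \emph{ordinary}, unless it is $0$ and we are in the multiplicative case. Let $H$ be $\eta$ plus the largest height of an ordinary pole of any $\rho_r$. If there is no ordinary pole, let $H=\eta$. We work in a number field that contains all these numbers.

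\smallskip
\emph{Step 2: the coefficients of $P_r$ have height $O(H)$.} Let $j$ be the least integer with $j>p(e+1)$ and $j\equiv1\pmod p$. Put $N_1=(pe+1)pj$. For a finite place $v$ write $v(a)=-\log|a|_v$. Let $E_v$ be the sum of $|v(a)|$ as $a$ runs over the numbers $z_i$, $z_i-z_{i'}$ and $\Omega_i(z_i)$, where $i\ne i'$ are at most $N_1$. Then $\sum_vn_vE_v=O(H)$.

Let $g_r$ be the least value of $v$ on a coefficient of $P_r$. Then
\begin{equation}\label{low}
v(c_i)\ge g_i-O(E_v)\qquad(i\le N_1).
\end{equation}
By Lagrange interpolation, among any $e+1$ such indices in one residue class there is one with $v(c_i)\le g_i+O(E_v)$. So this upper bound fails for at most $pe$ indices. It therefore holds throughout some block $\{i+1,\dots,i+j\}$ with $p\mid i$ and $i+j\le N_1$. By \eqref{div},
\[
\sum_{l=1}^jv(c_l)\le\sum_{l=1}^jg_l+O(E_v).
\]
Together with \eqref{low}, this gives $v(c_l)=g_l+O(E_v)$ for $l\le j$. Since $c_1=1$ and $j\equiv1\pmod p$, we obtain $v(c_j)=O(E_v)$. Summing over $v$ gives $\log c_j=O(H)$. By monotonicity $\log c_l=O(H)$ for all $l\le j$. The assertion follows by interpolation.

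\smallskip
\emph{Step 3: there is no ordinary pole.} Suppose that $\xi$ is an ordinary pole of $\rho_r$ with $h(\xi)=H-\eta$. Write
\[
\rho_r(\xi+y)=\frac{1+\sum_{l\ge1}\alpha_ly^l}{\sum_{l\ge1}\beta_ly^l}.
\]
By Step 2, the $\alpha_l$ and $\beta_l$ have height $O(H)$. Put $E'_v=\log\max_l\{1,|\alpha_l|_v,|\beta_l|_v\}$. If $v$ is finite and $v(y)>E'_v$, then $|\rho_r(\xi+y)|_v>1$. Since $c_i$ is an integer, it follows that
\begin{equation}\label{far}
v(z_i-\xi)\le E'_v\qquad(v\text{ finite},\ i\equiv r,\ i\le N).
\end{equation}

We will choose a large integer $n$, and then a much larger integer $s_1$, both in terms of $e$. Until then, implied constants do not depend on $n$ or $s_1$. Put $\xi_s=\xi q^{-s}$ in the multiplicative case and $\xi_s=\xi-s$ in the additive case. Choose $s\in\{s_1,2s_1\}$ so that $M=h(\xi_s)$ is maximal. In the multiplicative case $z_{s_1}=\xi_{s_1}/\xi_{2s_1}$ and $\xi=\xi_{s_1}^2/\xi_{2s_1}$, and there are similar identities in the additive case. Hence $M/\eta$ is large when $s_1$ is large, and $H+h(z_s)=O(M)$.

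Let $l$ run over the $n$ integers in $[1,pn]$ with $l+s\equiv r\pmod p$, and put $y_l=z_l-\xi_s$. Then $y_l\ne0$ and $h(y_l)=M+O(n\eta)$. For each place $v$, choose $l_v$ with $|y_{l_v}|_v$ minimal. We claim that
\[
\sum_vn_v\log^+|y_{l_v}|_v^{-1}=O(M+n\eta).
\]
At the infinite places this follows from Liouville's inequality. At a finite place, \eqref{far} with $i=l+s$ gives $\log^+|y_l|_v^{-1}\le E'_v+\log^+|z_s|_v$, and these bounds sum to $O(M)$. This proves the claim.

For $l\ne l_v$ we have $|y_l|_v\ge|z_l-z_{l_v}|_v$ if $v$ is finite, and $|y_l|_v\ge|z_l-z_{l_v}|_v/2$ otherwise. Each difference $z_l-z_{l'}$ has height $O(n\eta)$. Summing over $l$ and $v$, we find
\[
nM-O(n^2\eta)\le\sum_lh(y_l^{-1})\le O(M)+O(n^3\eta).
\]
This is false for large $n$ and much larger $s_1$. So there is no ordinary pole, and $H=\eta$.

\smallskip
\emph{Step 4: the leading terms.} In the additive case there are now only $O(1)$ possibilities for the polynomials $\rho_r$. The inequalities $c_i\le c_{i+1}\le c_{i+p}$ for large $i$ then force equal degrees and equal leading coefficients.

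In the multiplicative case, suppose that $\rho_r$ has a pole at $\infty$. At a finite place $v$, the leading term of $\rho_r(z_i)$ dominates and has absolute value greater than $1$, once $\log^+|z_i|_v$ exceeds a bound determined by the coefficients. The weighted sum of these bounds is $O(\eta)$. Since $c_i$ is an integer, $i\sum_{v\text{ finite}}n_v\log^+|q|_v=O(\eta)$ for $i\equiv r$. Taking $i$ large, we see that the infinite places contribute at least $\eta/2$ to $h(q)$. So some conjugate $q'$ has $\log|q'|\ge\eta/2$. Let $e_r$ be the largest exponent in $\rho_r$. By Liouville's inequality, $\log c_i=e_i\,i\log|q'|+O(\eta)$ for large $i$. Monotonicity now shows that all $e_r$ are equal. For a pole at $0$, replace $q$ by $q^{-1}$.
\end{proof}

\section{The algebra $R$}

From here through Section~8, we fix $\ve>0$ and a sequence of distance-regular graphs whose $n$th member satisfies $k_t\ge m^{\ve t}$ for some $t\ge n$. We take the ultraproduct of this sequence along a nonprincipal ultrafilter. By \L o\'s's theorem, a first order statement holds in the ultraproduct if and only if it holds for almost all members.

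Let $K$ be the corresponding ultrapower of $\C$. This field is algebraically closed and uncountable. The diameter $d$ becomes an infinite hyperinteger, and $b$, $c$, $x$ become internal sequences with values in $K$. Exponents, degrees and implied constants are always standard. An index $i$ is standard unless its range is given in terms of $d$. The word ``rational'', applied to an element of $K$, refers to the ultrapower of $\Q$.

By Corollary~\ref{growth}, each $R_j$ becomes a $K$-space of dimension at most $4j/\ve+2$. Put
\[
R=\bigcup_{j\ge 1}R_j .
\]
This is a $K$-algebra of internal sequences. It has a basis of eigenvectors of $L$ with distinct eigenvalues. In particular,
\begin{equation}\label{lf}
\text{for each $f\in R$, the elements $f,Lf,L^2f,\dots$ span a finite-dimensional space.}
\end{equation}

Let $\cS$ be the ring of sequences $\mathbb N\to K$, where two sequences are identified if they eventually agree. Let $\sigma$ be the shift automorphism of $\cS$, given by $(\sigma f)_i=f_{i+1}$.

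\begin{lemma}
The restriction map $R\to\cS$ is injective.
\end{lemma}
\begin{proof}
The kernel is stable under $L$. If it is nonzero, it contains a cosine sequence. But a cosine sequence has no two consecutive zeros.
\end{proof}

\noindent
We regard $R$ as a subring of $\cS$, where $L=b(\sigma-1)+c(\sigma^{-1}-1)$. By Lemma~\ref{mono}, every nonzero polynomial in $x$ is invertible in $\cS$. Put $F=K(x)R$.

\begin{lemma}
The algebra $F$ has finite dimension over $K(x)$.
\end{lemma}
\begin{proof}
If $n$ elements of $R_j$ are linearly independent over $K(x)$, then $\dim R_{j+l}\ge n(l+1)$ for all $l$. Hence $n\le4/\ve$.
\end{proof}

\noindent
For $f\in R$ and $n\ge1$ define
\begin{equation}\label{nu}
\nu_n(f)=b(\sigma f-f)^n+c(\sigma^{-1}f-f)^n=\sum_{l=0}^n\binom nl(-f)^{n-l}L(f^l).
\end{equation}
This is an element of $R$. Put $\delta_\pm=\sigma^{\pm1}x-x$ and $\mu_n=\nu_n(x)$. By Lemma~\ref{mono}, the elements $\delta_+$, $\delta_-$ and $\delta_+-\delta_-$ are invertible in $\cS$. We have
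\begin{equation}\label{bc}
b=\frac{\mu_2-\delta_-\mu_1}{\delta_+(\delta_+-\delta_-)},\qquad c=\frac{\mu_2-\delta_+\mu_1}{\delta_-(\delta_--\delta_+)}.
\end{equation}

\begin{lemma}\label{G}
The space $G=F+F\delta_+$ is a subring of $\cS$. It contains $b$ and $c$, and $\sigma G=G$.
\end{lemma}
\begin{proof}
In a subalgebra of $\cS$ of finite dimension over $K(x)$, an element is invertible as soon as it is invertible in $\cS$. Put $s=\delta_++\delta_-$ and $\pi=\delta_+\delta_-$. Then $\mu_{n+2}=s\mu_{n+1}-\pi\mu_n$ for $n=1,2$. Up to sign, the determinant of this system is $\mu_1\mu_3-\mu_2^2=bc\,\pi(\delta_+-\delta_-)^2$, which is invertible. So $s,\pi\in F$. Hence $G$ is a ring that contains $\delta_-$. It contains $b$ and $c$ by \eqref{bc}.

For $f\in R$ we have
\begin{align*}
Lf&=b(\sigma f-f)+c(\sigma^{-1}f-f),\\
L(xf)-xLf-fLx&=b\delta_+(\sigma f-f)+c\delta_-(\sigma^{-1}f-f).
\end{align*}
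Solving these equations gives $\sigma^{\pm1}f\in G$. Therefore $\sigma^{\pm1}F\subseteq G$. Finally, $\sigma\delta_+=\sigma s+\delta_+$ and $\sigma^{-1}\delta_+=-\delta_-$.
\end{proof}

\section{$R$ as a ring of Laurent polynomials}

The ring $G$ is reduced, so it is a product of $p$ function fields in one variable over $K$, for some $p$. We call these fields its \emph{components}. The shift permutes the primitive idempotents of $G$. It does so transitively, since a shift-invariant sequence is constant. So these idempotents are the indicator sequences of the residue classes modulo $p$.

By a \emph{place} we mean a place over $K$ of one of the components. For a place $P$, define $P+1$ by $\operatorname{ord}_{P+1}g=\operatorname{ord}_P\sigma g$. Let $\Pi$ be the set of places at which some element of $R$ has a pole.

\begin{lemma}\label{poles}
The set $\Pi$ is a nonempty union of finite orbits of the map $P\mapsto P+1$.
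\end{lemma}
\begin{proof}
The set is nonempty because $x$ is nonconstant. Let $P\notin\Pi$, and suppose that $f\in R$ has a pole at $P+1$. Put $f^\pm=\sigma^{\pm1}f-f$. After adding a suitable multiple of $x$ to $f$, we may assume that $f^+\ne f^-$ in the component of $P$. By \eqref{nu},
\[
\nu_{n+1}(f)-f^-\nu_n(f)=b\,(f^+-f^-)(f^+)^n .
\]
As $n$ grows, the pole order at $P$ is bounded on the left and unbounded on the right. So $P+1\notin\Pi$. Similarly $P-1\notin\Pi$. Thus $\Pi$ is a union of orbits.

Suppose that one of these orbits is infinite. Choose $P$ in it such that $b$ and $c$ have no zero or pole at $P-l$ for any $l\ge0$. Choose $f\in R$ with a pole at $P$, and let $l$ be maximal such that $f$ has a pole at $P-l$. The corresponding maximum for $L^jf$ is $l+j$. This contradicts \eqref{lf}.
\end{proof}

\begin{proposition}\label{Laurent}
One of the following holds.
\begin{itemize}
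\item[\rm(i)] {\rm(Additive case.)} Put $z_i=i$. Then $G$ consists of the sequences that are rational functions of $z_i$ on each residue class modulo $p$. The elements of $R$ are polynomials on each class.
\item[\rm(ii)] {\rm(Multiplicative case.)} The same holds with $z_i=q^i$ and with Laurent polynomials. Here $q\in K^\times$ satisfies $q^n\ne1$ for all $n\ge1$.
\end{itemize}
\end{proposition}
\begin{proof}
The map $\sigma^p$ is an automorphism of each component. It has infinite order, by Lemma~\ref{mono}. It has a periodic place, by Lemma~\ref{poles}. On a curve of positive genus, the stabilizer of a point is finite. So each component has genus $0$. The component for the class $0$ therefore has a generator $z$ with $\sigma^pz=z+p$, or with $\sigma^pz=q^pz$ for some $q$ of infinite order. After translating or scaling $z$, it is the sequence $i$, respectively $q^i$, on that class. The other components are shifts of this one. The only periodic places are $z=\infty$ in the first case, and $z=0,\infty$ in the second. Now apply Lemma~\ref{poles}.
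\end{proof}

\noindent
We now view an element of $G$ as a $p$-tuple of rational functions of $z$. A \emph{point} is a pair $P=(r,\zeta)$ with $r\in\Z/p\Z$. Here $\zeta\in K$ in the additive case, and $\zeta\in K^\times$ in the multiplicative case. Each hyperinteger $i$ gives the point $(i\bmod p,\,z_i)$. We write $g(i)$ for the value of $g\in G$ at this point. Let $\cO$ be the ring of elements of $G$ that have poles only in $\Pi$.

\begin{lemma}\label{codim}
The algebra $R$ is finitely generated, and it has finite codimension in $\cO\cap F$.
\end{lemma}
\begin{proof}
Choose $y\in R$ with a pole at every place of the finite set $\Pi$. Then $\cO$ is a finitely generated $K[y]$-module, and hence so are $R$ and $\cO\cap F$. Since $K(y)R=F$, the quotient of these two modules is a torsion module.
\end{proof}

\noindent
So far our formulas describe the sequences only at large standard indices. We now extend them.

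\begin{lemma}\label{extend}
We have $f_i=f(i)$ for $f\in R$ and $0\le i\le d$. Moreover $b_i=b(i)$ and $c_i=c(i)$ for $0<i<d$.
\end{lemma}
\begin{proof}
Let $I$ be the set of $i$ such that $f_i=f(i)$ for all $f\in R$. Since $R$ is finitely generated, $I$ is internal and contains all large standard integers.

Suppose that $0<i<d$ and $i,i+1\in I$, but $i-1\notin I$. Choose $g\in R$ with $g_{i-1}\ne g(i-1)$, and put
\[
f=(x-x_i)(x-x_{i+1})(g-g(i-1)).
\]
Then $f$ vanishes at the points $i-1,i,i+1$. So $(Lf^n)(i)=0$ for large $n$, even if $b$ or $c$ has a pole at $i$. On the other hand, $(Lf^n)_i=c_if_{i-1}^n\ne0$. This contradicts $i\in I$. In the same way, $i-1,i\in I$ implies $i+1\in I$. By internal induction, $I$ contains every index.

The last assertion follows from \eqref{bc}, whose denominators do not vanish for $0<i<d$.
\end{proof}

\bigskip
\noindent{\Large\bf Part II: The Intersection Numbers}

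\section{The functions $b$ and $c$}

\begin{lemma}\label{nopole}
Neither $b$ nor $c$ has a pole at any point.
\end{lemma}
\begin{proof}
For $c$ this is clear if all its components are constant. Otherwise it follows from Lemma~\ref{extend} and Proposition~\ref{arith}, applied to almost all members of our sequence.

Suppose that $b$ has a pole at some point. Choose a point $P$ at which the pole order $e$ of $b$ is largest. Write $L^n=\sum_{|j|\le n}\lambda_{n,j}\sigma^j$ with $\lambda_{n,j}\in G$. Then $\lambda_{n,0}$ is a sum over closed walks of length $n$ on $\Z$. The stationary walk contributes $(-b-c)^n$. Every other walk has a factor that is a shift of $c$. So $\lambda_{n,0}$ has a pole of order exactly $ne$ at $P$.

Put $\Phi(Y)=\prod_{0<|j|\le n}(Y-\sigma^jx)=\sum_l\phi_lY^l$. Then
\[
\sum_l\phi_l\,L^n(x^l)=\sum_j\lambda_{n,j}\Phi(\sigma^jx)=\lambda_{n,0}\prod_{0<|j|\le n}(x-\sigma^jx).
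\]
The left side has no pole at $P$. Each factor $x-\sigma^jx$ is nonzero in every component. Only finitely many of these factors vanish at $P$, since $x$ takes the value $x(P)$ at finitely many points. So $ne$ is bounded as $n$ grows, a contradiction.
\end{proof}

\noindent
By a \emph{reflection} we mean a map on points of the form $(r,\zeta)\mapsto(r_0-r,\,s-\zeta)$ in the additive case, or $(r,\zeta)\mapsto(r_0-r,\,s/\zeta)$ in the multiplicative case. Given points $P$ and $P'$, there is a unique reflection that takes $P+j$ to $P'-j$ for all $j$.

We call $R$ \emph{symmetric} if some reflection $\iota$ fixes every element of $R$. In that case $\iota$ swaps $\delta_+$ and $\delta_-$. So $F$ is the fixed ring of $\iota$ in $G$, and \eqref{bc} gives
\begin{equation}\label{swap}
b=c\circ\iota .
\end{equation}

Write $P\approx P'$ if $f(P)=f(P')$ for all $f\in R$. We will use the fact that distinct algebra homomorphisms $R\to K$ are linearly independent.

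\begin{lemma}\label{reflect}
Let $P\approx P'$ and $P+1\approx P'-1$. Assume that $b$, $\delta_+$ and $\delta_+-\delta_-$ are nonzero at $P+j$ for all $j\ge1$. Then the reflection taking $P$ to $P'$ fixes $R$. The same holds with all shifts reversed and with $c,\delta_-$ in place of $b,\delta_+$.
\end{lemma}
\begin{proof}
Suppose that $P+l\approx P'-l$ for $l=j-1$ and $l=j$. Expand both sides of $(Lf)(P+j)=(Lf)(P'-j)$. Evaluation at $P+j+1$ occurs on the left with a nonzero coefficient. It differs from evaluation at $P+j$ and at $P+j-1$. Hence $P+j+1\approx P'-j-1$. By induction, $f$ agrees with its reflection at infinitely many points of each component.
\end{proof}

\begin{lemma}\label{boundary}
The following hold.
\begin{itemize}
\item[\rm(i)] If $R$ is not symmetric, then $F=G$.
\item[\rm(ii)] We have $c(0)=0$ and $b(0)=k$, unless $R$ is fixed by $i\mapsto-i$ or by $i\mapsto-1-i$.
\item[\rm(iii)] We have $b(d)=0$ and $c(d)=c_d$, unless $R$ is fixed by $i\mapsto d'-i$ for some $d'\in\{2d,2d+1\}$. In that case $c_d=2c(d)$ if $d'=2d$, and $c_d=c(d)$ if $d'=2d+1$.
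\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose $F\ne G$. Then there are uncountably many pairs of distinct points $P\approx P'$, and each point lies in finitely many pairs. Since $G=F[\delta_+]$, all but finitely many pairs satisfy $\delta_+(P)\ne\delta_+(P')$. Discarding countably many more, we may assume that $b$, $\delta_+$ and $\delta_+-\delta_-$ have no zero on the orbit of $P$. Comparing $Lf$ at $P$ and $P'$ gives $P+1\approx P'+1$ or $P+1\approx P'-1$. The first is excluded by the values of $\delta_+$. Apply Lemma~\ref{reflect}.

(ii) By Lemma~\ref{extend}, every $f\in R$ satisfies
\[
k\bigl(f(1)-f(0)\bigr)=b(0)\bigl(f(1)-f(0)\bigr)+c(0)\bigl(f(-1)-f(0)\bigr).
\]
If $c(0)=0$, then $b(0)=k$. Otherwise $-1\approx1$ or $-1\approx0$. In the second case, comparing $Lf$ at $0$ and $-1$ gives $-2\approx1$. Apply Lemma~\ref{reflect} with $P=0$, and with $P'=0$ or $P'=-1$ respectively.

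(iii) Argue in the same way with
\[
c_d\bigl(f(d-1)-f(d)\bigr)=b(d)\bigl(f(d+1)-f(d)\bigr)+c(d)\bigl(f(d-1)-f(d)\bigr).
\]
This identity and \eqref{swap} also give the stated values of $c_d$.
\end{proof}

\begin{corollary}\label{nonconst}
Some component of $c$ is nonconstant. Hence Proposition~\ref{arith} applies to $c$.
\end{corollary}
\begin{proof}
Otherwise $c=1$ by monotonicity. By Lemma~\ref{boundary}(ii) and \eqref{swap} we get $b=1$. Then $k_r=k\le(m+1)^2$ for all $r\ge1$. This contradicts Corollary~\ref{growth}.
\end{proof}

\noindent
We will bound the degrees of $b$ and $c$ by using the factorization
\begin{equation}\label{factor}
L=(b-c\,\sigma^{-1})(\sigma-1).
\end{equation}
Recall that a linear map with finite-dimensional kernel and cokernel has \emph{index} $\dim\ker-\dim\operatorname{coker}$. The index is additive under composition. It does not change on passing to an invariant subspace of finite codimension.

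Let $\mathcal A=K[z]$ in the additive case. Let $\mathcal A=K[[w]]$, where $w=1/z$, in the multiplicative case. The shift $\sigma$ acts on $\mathcal A^p$, and $S=\sigma^p$ acts on each factor. For $y\in\mathcal A^p$ and $0\le r<p$, let $y^{[r]}$ be the component of $\sigma^ry$ at the class $0$.

\begin{lemma}\label{index}
Let $f,g\in\mathcal A^p$ have no zero component. Put $\sB=\prod_rf^{[r]}$ and $\sC=\prod_rg^{[r]}$. If $\sB-\sC S^{-1}$ has an index on $\mathcal A$, then $f-g\sigma^{-1}$ has the same index on $\mathcal A^p$.
\end{lemma}
\begin{proof}
Put $T=f-g\sigma^{-1}$. Then $(Ty)^{[r]}=f^{[r]}y^{[r]}-g^{[r]}y^{[r-1]}$, where $y^{[-1]}$ means $S^{-1}y^{[p-1]}$. Let $U$ be the map that replaces the coordinate $y^{[0]}$ by
\[\sum_rf^{[0]}\cdots f^{[r-1]}\,g^{[r+1]}\cdots g^{[p-1]}\,y^{[r]}
\]
and keeps the other coordinates. This sum telescopes on $Ty$, so $(UTy)^{[0]}=(\sB-\sC S^{-1})y^{[p-1]}$. Thus $UT$ is triangular, with diagonal entries $\sB-\sC S^{-1},-g^{[p-1]},\dots,-g^{[1]}$. Also $U$ is triangular, with diagonal entries $g^{[1]}\cdots g^{[p-1]},1,\dots,1$. Subtract the indices.
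\end{proof}

\section{The additive case}

\begin{proposition}\label{add}
In the additive case, one of the following holds.
\begin{itemize}
\item[\rm(i)] The graph has classical parameters with $q=1$.
\item[\rm(ii)] For some $\alpha$ and some $d'\in\{2d,2d+1\}$,
\[
c_i=i\bigl(1+\alpha(i-1)\bigr),\qquad b_i=(d'-i)\bigl(1+\alpha(d'-1-i)\bigr)\qquad(0\le i<d).
\]
Moreover $c_d$ equals $2d(1+\alpha(d-1))$ if $d'=2d$, and $d(1+\alpha(d-1))$ if $d'=2d+1$.
\item[\rm(iii)] The graph has period two with $Q=1$, and $k-b_i$ is standard for each standard $i$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{nopole}, the components of $b$ and $c$ are polynomials. By Proposition~\ref{arith}, those of $c$ have standard rational coefficients, a common degree $e\ge1$, and a common leading coefficient $\gamma$.

Suppose that $R$ is fixed by $i\mapsto -i$ or by $i\mapsto -1-i$. By \eqref{swap}, the components of $b$ are then nonconstant polynomials with standard coefficients. This is impossible, as the $b_i$ are positive and nonincreasing. So $c(0)=0$ and $b(0)=k$.

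\smallskip
\emph{Suppose that $R$ is not symmetric.} By Lemmas~\ref{codim} and~\ref{boundary}, $R$ has finite codimension in $K[z]^p$, and $b_i=b(i)$, $c_i=c(i)$ for $0\le i\le d$. The map $L$ is diagonalizable on $R$ with a one-dimensional kernel. So it has index $0$ on $K[z]^p$.

By Lemma~\ref{index}, $\sigma-1$ has the index of $1-S^{-1}$, which is $1$. So $b-c\sigma^{-1}$ has index $-1$, by \eqref{factor}. Form $\sB,\sC$ from $b,c$, and put $e'=\max\{\deg\sB,\deg\sC\}$. Then $e'\ge pe$. If $\sB$ and $\sC$ have different leading terms, then $\sB-\sC S^{-1}$ raises every large degree by $e'$. Otherwise it raises every large degree by $e'-1$. Hence either $e'=1$, or $e'=2$ and $\sB,\sC$ have the same leading term.

If $p=1$, then $b$ and $c$ have degree at most $2$ and the same coefficient of $z^2$. Together with $c(0)=0$, $c(1)=1$ and $b(d)=0$, this gives (i). If $p>1$, then $p=2$, $e=1$ and $\deg\sB=2$. If one component of $b$ were constant, then so would be the other, by monotonicity. So both are linear. Comparing leading coefficients gives $(k-b_2)(b_1-b_3)=c_2(c_3-1)$. Both factors on the left are positive integers, so they are standard. This gives (iii).

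\smallskip
\emph{Suppose that $R$ is symmetric.} By \eqref{swap}, each component of $b$ has leading term $(-1)^e\gamma z^e$. Let $f\in R$ have degree $n$. Its \emph{leading vector} $v\in K^p$ lists the coefficients of $z^n$. The coefficient of $z^{n+e}$ in $Lf$ is $Mv$, where
\[
M=\gamma\bigl((-1)^e(\sigma-1)+\sigma^{-1}-1\bigr)
\]
and $\sigma$ acts on $K^p$ as the cyclic shift. The matrix $M$ is diagonalizable. So $Mv\ne0$ would contradict \eqref{lf}. By Lemma~\ref{codim}, the leading vectors of elements of $R$ span $K^p$. Hence $M=0$. This forces $p=1$ if $e$ is even, and $p\le2$ if $e$ is odd.

Suppose that $e$ is even. Then $L$ raises every large degree by exactly $e-2$, so $e=2$ by \eqref{lf}. Suppose that $e$ is odd. Then $b+c$ has degree less than $e$. The coefficient of $z^{n+e-1}$ in $Lf$ is $(-2\gamma n\sigma+M')v$, where the matrix $M'$ does not depend on $n$ or $f$. Since $-2\gamma n\sigma+M'$ is invertible for large $n$, we get $e=1$.

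If $p=2$, then $b$ and $c$ are linear on each class with opposite slopes, and (iii) holds. If $p=1$, then $b$ and $c$ have degree at most $2$ and the same coefficient of $z^2$. Now Lemma~\ref{boundary}(iii) and \eqref{swap} give (i) or (ii).
\end{proof}

\section{The multiplicative case}

Throughout this section we are in the multiplicative case. By Lemma~\ref{nopole}, the components of $b$ and $c$ are Laurent polynomials. Call $0$ and $\infty$ the \emph{ends}. By Lemma~\ref{poles}, $\Pi$ consists of all places at one or both ends. Replacing $q$ by $q^{-1}$ if necessary, we assume that $\Pi$ contains the end $0$.

\begin{lemma}\label{end}
The set $\Pi$ does not contain the end $\infty$. The components of $b$ and $c$ are polynomials in $z$, and $b_i=b(i)$, $c_i=c(i)$ for $0\le i\le d$. Moreover $R$ has finite codimension in $K[w]^p$.
\end{lemma}
\begin{proof}
We first show that $b$ and $c$ have no pole at $0$. Suppose otherwise, and let $e$ be the largest pole order. Let $\mathbf b$ and $\mathbf c$ be the diagonal matrices that list the coefficients of $z^{-e}$ in $b$ and $c$. Let $f\in R$ have pole order $n$ at $0$, with leading vector $v$. The coefficient of $z^{-n-e}$ in $Lf$ is $M_nv$, where
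\[
M_n=(\mathbf b-q^n\mathbf c\,\sigma^{-1})(q^{-n}\sigma-1),\qquad \det M_n=\pm(q^{-pn}-1)(\det\mathbf b-q^{pn}\det\mathbf c).
\]
If $\mathbf b$ or $\mathbf c$ is invertible, then so is $M_n$ for all large $n$. This contradicts \eqref{lf}.

So both are singular. By Proposition~\ref{arith}(ii) we have $\mathbf c=0$, and hence $\mathbf b\neq0$. The same proposition and \eqref{swap} show that $R$ is not symmetric. Therefore $R$ has finite codimension in $\cO$. Choose $r$ with $\mathbf b_r\ne0$. For large $n$, we can choose $f$ so that $v$ is the $r$th unit vector. Since $\mathbf c=0$ and $\mathbf b$ is singular, the matrices $M_n$ are simultaneously triangular with diagonal $-\mathbf b$. So the $r$th entry of $M_{n+(j-1)e}\cdots M_{n+e}M_nv$ is $(-\mathbf b_r)^j\ne0$. This again contradicts \eqref{lf}.

If $\Pi$ contained the end $\infty$, the same argument would apply there, contrary to Corollary~\ref{nonconst}. A reflection swaps the ends, so $R$ is not symmetric. The remaining assertions follow from Lemmas~\ref{codim} and~\ref{boundary}.
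\end{proof}

\begin{lemma}\label{degree}
Either $p=1$ and $b,c$ have degree at most $2$, or $p=2$ and the graph has period two with $Q=q^2>1$.
\end{lemma}
\begin{proof}
Let $\cW=K[[w]]^p$, and let $\widehat R$ be the closure of $R$ in $\cW$. Then $\widehat R$ has finite codimension in $\cW$ and is stable under $L$. Let $e$ be the larger of the two numbers $\sum_r\deg b_{(r)}$ and $\sum_r\deg c_{(r)}$, where $b_{(r)}$ and $c_{(r)}$ are the components.

Choose $l$ so large that $w^l\cW\subseteq\widehat R$ and $w^lb,w^lc\in\cW$. Form $\sB,\sC$ from $w^lb,w^lc$. Then $\sB-\sC S^{-1}$ raises every large order in $w$ by exactly $pl-e$. Also $\sigma-1$ has index $0$ on $\cW$, because it is bijective on $w\cW$. By \eqref{factor} and Lemma~\ref{index}, $w^lL$ has index $e-pl$ on $\cW$, and so also on $\widehat R$. Multiplication by $w^l$ has index $-pl$. Hence $L$ has index $e$ on $\widehat R$.

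On $K((w))^p$, the kernel of $\sigma-1$ is $K$. The kernel of $b-c\sigma^{-1}$ has dimension at most $1$, because a ratio of two nonzero solutions is fixed by $\sigma$. So
\[
e\le\dim\ker L|_{\widehat R}\le2 .
\]
The components of $c$ have a common positive degree, so $p\le2$. If $p=1$, we are done.

Let $p=2$. Then $c$ is linear on each class, and $e=2$. No component of $b$ is constant, by monotonicity and $b(d)=0$. So $b$ is also linear on each class. This gives the formulas of Definition~\ref{def:exc}(ii) with $Q=q^2=c_4/c_2-1$. We have $Q>1$ by Proposition~\ref{arith}(ii). Since $\dim\ker L|_{\widehat R}=2$, some nonzero $y\in\cW$ satisfies $by=c\sigma^{-1}y$. Let $n$ be the order of $y$ in $w$. Comparing leading terms gives $(k-b_2)(b_1-b_3)=Q^nc_2(c_3-1)$.
\end{proof}

\begin{lemma}\label{cusp}
Assume $p=1$. Then the graph has classical parameters or is skew-classical. If it does not have classical parameters, then $k-b_i\le|q|^{O(1)}$ for each standard $i$.
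\end{lemma}
\begin{proof}
Write $b=b^{(0)}+b^{(1)}z+b^{(2)}z^2$, and similarly for $c$. Since $c(0)=0$, $c(1)=1$ and $b(d)=0$, we have
\[
c_i=[i]_q\bigl(1+\alpha[i-1]_q\bigr),\qquad b_i=\bigl([d]_q-[i]_q\bigr)\bigl(\beta-\alpha'[i]_q\bigr),
\]
where $\alpha=q(q-1)^2c^{(2)}$ and $\alpha'=(q-1)^2b^{(2)}$. If $b^{(2)}=c^{(2)}=0$, the parameters are classical. If $b^{(1)}=c^{(1)}=0$, they are classical with base $q^2$. Assume that neither holds.

We have $Lw^n=\ell(n)w^{n-2}+\kappa(n)w^{n-1}+\lambda(n)w^n$ for some scalar $\lambda(n)$, where
\[
\ell(n)=b^{(2)}(q^{-n}-1)+c^{(2)}(q^n-1),\qquad \kappa(n)=b^{(1)}(q^{-n}-1)+c^{(1)}(q^n-1).
\]
Let $\Sigma$ be the set of orders at $w=0$ of the nonzero elements of $R$. It contains all large integers. If $n\in\Sigma$ and $\ell(n)\ne0$, then $n-2\in\Sigma$. So the least odd $n_0\in\Sigma$ satisfies $\ell(n_0)=0$. This means
\[
b^{(2)}=q^{n_0}c^{(2)}\neq 0,\qquad \alpha'=q^{n_0-1}\alpha,\qquad \ell(n)=c^{(2)}(q^n-1)(1-q^{n_0-n}).
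\]
If $n_0=1$, the parameters are classical. Assume $n_0\ge3$.

The differences of one of the sequences $b$, $c$ form a rational sequence with minimal polynomial $(Y-q)(Y-q^2)$. So $q+q^2$ and $q^3$ are rational. Hence $q=(q+q^2+q^3)/(1+q+q^2)$ is rational. By Proposition~\ref{arith}(ii), $\log|q|\ge h(q)/2>0$. Consequently, a nonzero rational number of height $O(h(q))$ has absolute value between $|q|^{-O(1)}$ and $|q|^{O(1)}$. This applies to $c^{(2)}$ and $b^{(2)}$, and to $c^{(1)}$ if it is nonzero. We next bound the height of $b^{(1)}$.

Since $\ell(n)\ne0$ for even $n>0$, we have $2\in\Sigma$. Choose $y=w^2+\gamma w^3+\cdots$ in $R$. As $1\notin\Sigma$, the coefficient of $w$ in $Ly$ vanishes:
\[
\kappa(2)+\gamma\ell(3)=0 .
\]
If $n_0=3$, this gives $b^{(1)}=q^2c^{(1)}$. If $n_0\ge5$, then the coefficient of $w^3$ in $Ly^2-\ell(4)y$ also vanishes:
\[
\kappa(4)+2\gamma\ell(5)-\gamma\ell(4)=0 .
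\]
Eliminating $\gamma$, we get $\ell(3)\kappa(4)+\bigl(\ell(4)-2\ell(5)\bigr)\kappa(2)=0$. This is a linear equation in $b^{(1)}$ and $c^{(1)}$. The coefficient of $b^{(1)}$ is
\[
c^{(2)}q^{-2}(1-q^{-2})\Bigl(q^{n_0-3}(q-1)^2(q+1)+2q^7-q^6-q^5-q^3+1\Bigr).
\]
The last factor is an integer polynomial in $q$ with constant term $1$. So it has no rational root with $|q|>1$. In every case, therefore, $b^{(1)}$ has height $O(h(q))$. This gives $k-b_i\le|q|^{O(1)}$ for each standard $i$.

Finally, for large standard $i$ the quadratic terms dominate both $c_i$ and $b_i-b^{(0)}$. So $c^{(2)}>0$, and $b^{(2)}<0$ because the $b_i$ are nonincreasing. Since $b^{(2)}=q^{n_0}c^{(2)}$, we conclude that $q<-1$.
\end{proof}

\section{The main theorem and Delsarte cliques}

We return to finite graphs.

\begin{theorem}\label{main}
For every $\ve>0$ there exists $t_0$ with the following property. Let $\Ga$ be a distance-regular graph whose second largest eigenvalue has multiplicity $m$. Assume $k_t\ge m^{\ve t}$ for some $t\ge t_0$. Then one of the following holds.
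\begin{itemize}
\item[\rm(i)] $\Ga$ has classical parameters.
\item[\rm(ii)] $\Ga$ is a folded cube, a folded Johnson graph or a folded halved cube.
\item[\rm(iii)] $\Ga$ is skew-classical or has period two, and $a_1<c_4^{\,t_0}$. If $\Ga$ has a Delsarte clique $C$, then $|C|=a_1+2$, and $a_i=a_1c_i$ for all $i$ in the range given in Definition~{\rm\ref{def:exc}}.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose not. For each $n$ choose a counterexample with $t_0=n$, and form the ultraproduct as in Section~4. It suffices to show that the ultraproduct satisfies (i), (ii) or (iii), with a standard exponent in (iii). For then so do almost all of the chosen graphs.

Graphs with the array in Proposition~\ref{add}(ii) are called pseudo-partition graphs. By \cite{GK}, which completes work of Bussemaker, Neumaier and Metsch, those of diameter at least $4$ are exactly the graphs in (ii). So by Proposition~\ref{add} and Lemmas~\ref{degree} and~\ref{cusp}, we may assume that the graph is skew-classical or has period two, and does not have classical parameters.

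Put $T=2$ in the additive case and $T=|q|$ in the multiplicative case. Call a number \emph{moderate} if its absolute value is at most $T^{O(1)}$. By Proposition~\ref{arith}, each standard number is moderate, and so is $c_i$ for standard $i$. But $k$ is not moderate, since $k\ge c_i$ for every standard $i$.

For standard $i$ the number $k-b_i$ is moderate. In the skew-classical case this is part of Lemma~\ref{cusp}. For period two it follows from $(k-b_2)(b_1-b_3)=Q^nc_2(c_3-1)$. Moreover $T\le c_4$. Indeed $c_3=[3]_q(c_2-q)>|q|$ in the first case, and $c_4=c_2(1+Q)$ in the second. Therefore $a_1<k-b_1\le c_4^{O(1)}$.

Now let $C$ be a Delsarte clique, and put $s=|C|-1$. Then $s\le a_1+1$ is moderate, and $\theta_d=-k/s$. Let $u$ be the cosine sequence of $\theta_d$. The primitive idempotent for $\theta_d$ annihilates the characteristic vector of $C$ \cite[Proposition~4.4.6]{BCN}. Consider a vertex at distance $i$ from $C$, and let $N_i\ge1$ be the number of its nearest vertices in $C$. Then
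\[
N_iu_i+(s+1-N_i)u_{i+1}=0 .
\]
Assume by induction that $u_l=(-1/s)^l$ for $l\le i$, where $i\ge1$ is standard. The recurrence for $u$ gives
\[
\frac1s-\frac{N_i}{s+1-N_i}=\frac{u_{i+1}}{u_i}+\frac1s=\frac{(s+1)\bigl(sc_i-(k-b_i)\bigr)}{s\,b_i}.
\]
On the right, the numerator is moderate and $b_i$ is not. So the right side has absolute value less than $1/s$. Hence $N_i=1$, both sides vanish, and $u_{i+1}=(-1/s)^{i+1}$. Thus $b_i=k-sc_i$ for all standard $i$. By the formulas of Definition~\ref{def:exc}, this identity holds throughout their range. Therefore $s=a_1+1$ and $a_i=a_1c_i$.
\end{proof}

\begin{corollary}
For every $\ve>0$ there exists $d_0$ such that the conclusion of Theorem~{\rm\ref{main}} holds, with a suitable $t_0$, whenever $d\ge d_0$ and $|X|\ge m^{\ve d}$.
\end{corollary}
\begin{proof}
We have $k_i\le k_{d-i}$ for $i\le d/2$ \cite[Proposition~5.1.1]{BCN}. So the largest sphere has some radius $t\ge d/2$. For large $d$ we get $k_t\ge m^{\ve d}/(d+1)\ge m^{\ve t/2}$. Apply Theorem~\ref{main} with $\ve/2$.
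\end{proof}

\begin{corollary}
Under the assumptions of Theorem~{\rm\ref{main}}, $\Ga$ is $Q$-polynomial in each of the following cases:
\begin{itemize}
\item[\rm(i)] $a_1\ge c_4^{\,t_0}$;
\item[\rm(ii)] some vertex outside a Delsarte clique has two neighbors in it;
\item[\rm(iii)] $a_1>0$, $c_2\ge3$, and every edge lies in a Delsarte clique.
\end{itemize}
\end{corollary}
\begin{proof}
The graphs in Theorem~\ref{main}(i),(ii) are $Q$-polynomial \cite{BCN,GK}. So assume that Theorem~\ref{main}(iii) holds. This excludes case (i). It also excludes case (ii), because a clique of size $a_1+2$ contains all common neighbors of each of its edges.

In case (iii), every edge lies in a clique of size $a_1+2$, so $\Ga$ has no induced $K_{1,1,2}$. Suppose that $\Ga$ has period two with $Q=1$. Then $(k-b_2)(b_1-b_3)=(a_1+1)^2c_2(c_3-1)$ forces $a_1=0$, a contradiction. So $a_i=a_1c_i$ for $1\le i\le d$, and $\Ga$ is a regular near $2d$-gon \cite[Theorem~6.4.1]{BCN}. By a theorem of Brouwer--Wilbrink and De~Bruyn, a regular near $2d$-gon with $d\ge4$, $a_1>0$ and $c_2\ge3$ is a dual polar graph; see \cite[Theorem~9.11]{DKT}. Such a graph is $Q$-polynomial.
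\end{proof}

\section{Appendix}

We illustrate the hypothesis and the exceptional families. None of this is used in the proofs.

\begin{example}
Consider the known families of unbounded diameter with $k\ge3$. Their intersection arrays are listed in \cite[Section~3.1]{DKT}, and the recent families of \cite{QXGK} have arrays from that list. For large $d$, each has $m\le k^3$. For fixed $t$ and large $d$, each has $k_t\ge k^{t/2}$. So Theorem~\ref{main} applies to all of them with $\ve=1/6$, whatever the order of the underlying field.
\end{example}

\begin{example}
The Odd graphs and the doubled Odd graphs have period two, with $Q=1$, $c_2=1$ and $c_3=2$. The doubled Grassmann graph over $\mathbb F_Q$ has period two, with $c_2=1$ and $c_3=Q+1$. In each case $a_i=0$ for $i<d$. For large $d$ the doubled graphs are not $Q$-polynomial.
\end{example}

\begin{example}
In Definition~\ref{def:exc}(i) take $n=1$, $\alpha=q-1$ and $\beta=q-q^2-q^{d+2}$. Then
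\[
c_i=q^{i-1}[i]_q,\qquad b_i=\frac{q\,(q^d-q^i)(1-q^{d+1}-q^{i+1})}{q-1}.
\]
For $q=-2$ and $d=2$ these formulas give $\{22,20;1,2\}$, the array of the Berlekamp--van Lint--Seidel graph. We do not know whether any graph of large diameter has one of these arrays.
\end{example}

\end{document}
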